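\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
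\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Crossed products and the relative Brauer group\\ of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A Brauer class over a field which is split by a finite Galois extension is represented by a crossed product. For a quadratic extension this algebra is obtained by adjoining one antilinear unit $u$, and it is determined by the scalar $u^2$.

Azumaya algebras over commutative ring spectra were introduced by Baker--Richter--Szymik \cite{brs}, and were related to invertible module categories by Antieau--Gepner \cite{ag}, following To\"en \cite{toen}. Gepner and Lawson \cite{gl} developed Galois descent for them and applied it to the quadratic extension $KO \to KU$. Their main calculation \cite[7.15, 7.17]{gl} shows that exactly two Morita equivalence classes of Azumaya $KO$-algebras are split by $KU$. The nontrivial class contains an algebra $Q$ with $KU \otimes_{KO} Q \simeq M_2(KU)$ and with the same coefficient ring as $\End_{KO}(KU)$, and they prove a uniqueness statement for $Q$. The purpose of this paper is to give a simpler proof of this result, which appears below as Theorem~\ref{thm:main}.

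After descent, the argument of \cite{gl} has two difficult steps. The first finds two differentials at the bottom of the homotopy fixed-point spectral sequence for the Picard spectrum $\pic(KU)$. It starts from the first two $k$-invariants of that spectrum (the subject of \cite{blm}), classifies their possible equivariant refinements, and decides which ones occur. The second constructs $Q$ by Bousfield's unstable obstruction theory, in a fringed spectral sequence for $B\Aut(M_2(KU))$. Later work builds on this calculation. Antieau--Meier--Stojanoska \cite{ams} compute the group of \'etale-locally trivial Brauer classes of $KO$, and use \cite{gl} to identify it with the group of classes split by $KU$. Mor \cite{mor} treats completed $K$-theory and the $K(1)$-local sphere, taking the two differentials from \cite{gl}.

Our main tool is the crossed product, which replaces both steps. In Section~\ref{sec:crossed} we attach to every class split by $KU$ an algebra with coefficient ring $KU_* \oplus KU_*u$, where $u$ anticommutes with the Bott element $\beta$. The unit $u$ cannot have odd degree, because it commutes with its own square. It cannot satisfy $u^2=-1$, as we see by counting endomorphisms of the cofiber of $1-u$. These two observations do the work of the two differentials. The crossed product of the nontrivial class is the algebra $Q$, and its uniqueness comes down to the fact that a projective $\ZZ[C_2]$-module of rank one is free.

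The remaining ingredients are known, and we include their short proofs. Section~\ref{sec:descent} establishes Galois descent for Brauer spaces, which is due to Gepner--Lawson; descent for linear categories is also treated by Mathew \cite{mathew}, and descent of a generator by restriction of scalars appears in \cite[\S6.3]{ag}, \cite[\S6.4]{gl} and \cite[\S3]{mor}. Section~\ref{sec:calc} uses the stable-range comparison of a ring spectrum with its units, and a count of the suspensions of $KO$, as in Mathew--Stojanoska \cite[\S5, \S7.1]{ms}. The only differential we need is the classical $d_3(\beta^2)=\eta^3$.

Finally, the uniqueness statement needs some care. The argument in \cite{gl} proves uniqueness among lifts of $M_2(KU)$ whose descent data agree in low degrees with those of $\End_{KO}(KU)$. We prove it among all lifts in which $\eta$ vanishes, and these include the former. Some such condition is necessary: Remark~\ref{rmk:second} exhibits a second lift of $M_2(KU)$ in the nontrivial Morita class.

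\section{Galois descent}
\label{sec:descent}

\subsection{Linear categories}

For an $\mathbb{E}_\infty$-ring spectrum $R$, let $\Cat_R$ be the symmetric monoidal $\infty$-category of $\Mod_R$-modules in presentable $\infty$-categories. We call its objects $R$-linear categories, and write $\Hom$ for their mapping $R$-modules. We use the following standard Morita theory.
\begin{itemize}
\item If $P$ is a compact generator of $\C \in \Cat_R$, then $\Hom(P,-)$ is an $R$-linear equivalence from $\C$ to the category $\Mod_{\End(P)}$ of right modules \cite{ss}, \cite[4.8.5.8, 7.1.2.1]{ha}.
\item An $R$-algebra $A$ is Azumaya if and only if $\Mod_A$ has a compactly generated tensor inverse, which is then $\Mod_{A^\op}$ \cite[3.15]{ag}.
\end{itemize}
Thus the Brauer space $\Br(R)$ is the space of invertible $R$-linear categories $\C$ such that $\C$ and its inverse each have a compact generator. Its components are the Morita equivalence classes of Azumaya algebras, and the component of $\Mod_R$ is $B\Pic(R)$.

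For a commutative $R$-algebra $S$, the base change $\C_S$ is the category of $S$-modules in $\C$, and $\C \mapsto \C_S$ preserves limits \cite[\S4.8.4]{ha}. The forgetful functor $U\colon \C_S \to \C$ has left adjoint $S \otimes_R (-)$. If $S$ is dualizable over $R$, with dual $DS$, then $U$ has right adjoint $DS \otimes_R (-)$ and
\begin{equation}
\label{eq:basechange}
S \otimes_R \Hom_\C(Y,Y') \simeq \Hom_{\C_S}(S \otimes_R Y, S \otimes_R Y').
\end{equation}

\subsection{Descent for Brauer spaces}

Let $G$ be a finite group and $R \to S$ a faithful $G$-Galois extension. In particular $S \otimes_R S \simeq \prod_G S$, and $S$ is dualizable over $R$ \cite[6.2.1]{rognes}.

\begin{lemma}
\label{lem:generator}
For $Y \in \C$, the objects $Y$, $S \otimes_R Y$ and $DS \otimes_R Y$ generate the same thick subcategory of $\C$. If $X$ is a compact generator of $\C_S$, then $UX$ is a compact generator of $\C$.
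\end{lemma}

\begin{proof}
The module $S$ is a retract of $S \otimes_R DS \otimes_R S$, so $DS$ is faithful. Since $\Hom(S,-) \simeq DS \otimes_R (-)$ and $\Hom(DS,-) \simeq S \otimes_R (-)$, both $S$ and $DS$ are compact generators of $\Mod_R$. Each therefore generates the same thick subcategory as $R$, and tensoring with $Y$ gives the first claim. It follows that $\Hom(UX,-) \simeq \Hom(X, DS \otimes_R (-))$ detects zero objects. This functor also preserves colimits.
\end{proof}

\begin{proposition}
\label{prop:descent}
Base change gives symmetric monoidal equivalences $\Cat_R \simeq (\Cat_S)^{hG}$ and $\Br(R) \simeq \Br(S)^{hG}$.
\end{proposition}

\begin{proof}
First, base change is conservative. Suppose that $F\colon \C \to \C'$ becomes an equivalence over $S$. Then $F$ is fully faithful by \eqref{eq:basechange} and the faithfulness of $S$. Its image is thick and contains $S \otimes_R Y$ for every $Y \in \C'$, so it is all of $\C'$ by Lemma~\ref{lem:generator}.

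The functor $\Cat_R \to (\Cat_S)^{hG}$ has right adjoint $\D \mapsto \D^{hG}$. Regard $\D$ as an $R$-linear category with $G$-action. The equivalence $S \otimes_R S \simeq \prod_G S$ identifies its base change $\D_S$ with the coinduced object $\prod_G \D$, so the counit is an equivalence:
\[
(\D^{hG})_S \simeq (\D_S)^{hG} \simeq \Big(\prod_G \D\Big)^{hG} \simeq \D.
\]
By the triangle identity and conservativity, so is the unit.

In particular, $\C$ is invertible if $\C_S$ is. If $\C_S$ lies in $\Br(S)$, then Lemma~\ref{lem:generator} provides compact generators for $\C$ and its inverse, and so $\C$ lies in $\Br(R)$.
\end{proof}

We say that $\C$ is \emph{split by $S$} if $\C_S \simeq \Mod_S$, and write $\Br(S|R) \subset \pi_0 \Br(R)$ for the group of such categories. They make up the subspace $(B\Pic(S))^{hG}$ of $\Br(S)^{hG}$, which gives the following.

\begin{corollary}
\label{cor:descent}
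We have $\pi_0 (\pic(S)^{hG}) \cong \pi_0 \Pic(R)$ and $\pi_{-1} (\pic(S)^{hG}) \cong \Br(S|R)$.
\end{corollary}

A \emph{rank one generator} of $\C_S$ is a compact generator $X$ such that $S \to \End(X)$ is an equivalence. When $G = C_2$ with generator $\sigma$, we write ${}^\sigma X$ for $X$ with its $S$-module structure twisted by $\sigma$. There are canonical identifications $U({}^\sigma X) = UX$ and ${}^\sigma({}^\sigma X) = X$.

\begin{lemma}
\label{lem:cocycle}
Let $G = C_2$. Suppose that $\C_S$ has a rank one generator $X$ with an equivalence $\phi\colon {}^\sigma X \to X$ such that $\phi \circ {}^\sigma\phi$ is homotopic to the identity. Then the class of $\C$ maps to zero in $\pi_{-1}((\tau_{\leq 1}\pic(S))^{hC_2})$.
\end{lemma}

\begin{proof}
The space $T$ of paths from $\Mod_S$ to $\C_S$ in $B\Pic(S)$ is equivariantly identified, by evaluation at $S$, with the space of rank one generators. The corresponding path space in $\tau_{\leq 2}B\Pic(S)$ is the ordinary groupoid $\tau_{\leq 1}T$. The pair $(X,\phi)$ is a homotopy fixed point of this groupoid, and hence a path from the basepoint to $\C$ in $(\tau_{\leq 2}B\Pic(S))^{hC_2}$.
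\end{proof}

\section{Crossed products}
\label{sec:crossed}

\subsection{Real and complex $K$-theory}

From now on $\otimes$ is taken over $KO$. We use three classical facts, all of which can be found in \cite[5.3.1]{rognes} and its proof.
\begin{itemize}
\item The map $KO \to KU$ is a faithful $C_2$-Galois extension, with $KU_* = \ZZ[\beta^{\pm 1}]$ and $\sigma\beta = -\beta$.
\item (Wood) There is a cofiber sequence of $KO$-modules $\Sigma KO \xrightarrow{\eta} KO \to KU$.
\item The homotopy fixed-point spectral sequence for $KU$ has $E_2$-term $\ZZ[\beta^{\pm 2},\eta]/(2\eta)$, where $\eta \in H^1(C_2;\pi_2 KU)$ is a permanent cycle and $d_3(\beta^2) = \eta^3$.
\end{itemize}

Every graded $KU_*$-module has a free resolution of length one, so a $KU$-module is determined up to equivalence by the abelian groups $\pi_0$ and $\pi_1$. In particular, a compact $KU$-module is a finite sum of suspensions of modules $KU$ and $KU/n$. Only $KU$ and $\Sigma KU$ among these are invertible, so $\pi_0\Pic(KU) = \ZZ/2$. Moreover, Wood's sequence shows that the $KO$-linear dual of $KU$ has the homotopy groups of $KU$, so $DKU \simeq KU$ as $KU$-modules.

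\subsection{The crossed product of a Brauer class}

Fix a $KO$-linear category $\C$ which is split by $KU$, and a rank one generator $X$ of $\C_{KU}$.

\begin{definition}
Let $P = UX$. The \emph{crossed product} of $\C$ is the $KO$-algebra $Q_\C = \End_\C(P)$.
\end{definition}

Two rank one generators differ by an invertible $KU$-module, that is, by a suspension. Hence $Q_\C$ depends only on $\C$ up to equivalence.

For $Y \in \C$ we write $K_*(Y)$ for the right $\pi_*Q_\C$-module $\pi_*\Hom_\C(P,Y)$. Since $DKU \simeq KU$, adjunction gives
\begin{equation}
\label{eq:K}
K_*(Y) \cong \pi_* \Hom_{\C_{KU}}(X, KU \otimes Y).
\end{equation}
Thus $K_*(Y)$ is the homotopy of the $KU$-module which corresponds to $KU \otimes Y$ under $\C_{KU} \simeq \Mod_{KU}$, and it determines $KU \otimes Y$.

\begin{proposition}
\label{prop:crossed}
The algebra $Q_\C$ is Azumaya, with $\Mod_{Q_\C} \simeq \C$ and $KU \otimes Q_\C \simeq M_2(KU)$. There is an equivalence $\phi\colon {}^\sigma X \to X$ with $\phi \circ {}^\sigma\phi \simeq \id$, and as a $KO_*$-algebra $\pi_* Q_\C$ is the twisted group algebra
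\[
KU_*\langle C_2 \rangle = KU_* \oplus KU_* u, \qquad |u| = 0, \quad u\beta = -\beta u, \quad u^2 = 1.
\]
\end{proposition}

\begin{proof}
The object $P$ is a compact generator by Lemma~\ref{lem:generator}, and $\C \in \Br(KO)$ by Proposition~\ref{prop:descent}. Hence $\Mod_{Q_\C} \simeq \C$ and $Q_\C$ is Azumaya. Tensoring the equivalence $KU \otimes KU \simeq KU \times KU$ over $KU$ with $X$, we find that the two action maps give an equivalence
\[
KU \otimes P \simeq X \oplus {}^\sigma X.
\]
By adjunction, $U$ therefore induces an equivalence
\[
\Hom(X,X) \oplus \Hom({}^\sigma X,X) \simeq Q_\C.
\]

As ${}^\sigma X$ is a rank one generator, there is an equivalence $\phi\colon \Sigma^{e}({}^\sigma X) \to X$ with $e \in \{0,1\}$. Put $u = U\phi \in \pi_e Q_\C$. Then $u$ is a unit, $\pi_*Q_\C = KU_* \oplus KU_*u$, and the $KU$-linearity of $\phi$ says that $u\beta = -\beta u$. The element $u^2$ underlies the $KU$-linear equivalence $\phi \circ {}^\sigma\phi$ of degree $2e$, so $u^2 = \pm\beta^e$.

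The element $u$ commutes with $u^2$ but not with $\beta$. Hence $e = 0$. It follows that $KU \otimes P \simeq X \oplus X$, and so $KU \otimes Q_\C \simeq M_2(KU)$ by \eqref{eq:basechange}.

It remains to exclude $u^2 = -1$. In that case $\pi_0 Q_\C$ is the ring of Gaussian integers, on which $1-u$ is injective with cokernel $\ZZ/2$. Let $Y$ be the cofiber of $1-u\colon P \to P$, and let $E = \End_\C(Y)$. Then $K_*(Y)$ is $\ZZ/2$ in even degrees and zero in odd degrees. The unit $u$ must act as the identity on these groups, so the second map in the fiber sequence
\[
E \to \Hom(P,Y) \xrightarrow{(1-u)^*} \Hom(P,Y)
\]
is zero on homotopy. Thus every homotopy group of $E$ has order $2$. By \eqref{eq:basechange} and \eqref{eq:K} we have $KU \otimes E \simeq \End_{KU}(KU/2)$, and every homotopy group of this spectrum also has order $2$.

Since $\pi_0 E$ has order $2$, multiplication by $2$ is null on $Y$. The cofiber sequence
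\[
Y \xrightarrow{i} \Sph/2 \wedge Y \xrightarrow{q} \Sigma Y
\]
therefore splits, and $2$ is null on its middle term as well. Now recall that twice the identity of the Moore spectrum is the composite
\[
\Sph/2 \xrightarrow{q} \Sigma\Sph \xrightarrow{\eta} \Sph \xrightarrow{i} \Sph/2
\]
(see \cite{mss} for a similar use of this classical relation). Smashing with $Y$ gives $i \circ \eta_Y \circ q = 0$, where $i$ is split injective and $q$ is split surjective. Hence $\eta_Y = 0$: that is, $\eta$ vanishes in the ring $\pi_*E$. Wood's sequence then gives short exact sequences
\[
0 \to \pi_n E \to \pi_n(KU \otimes E) \to \pi_{n-2}E \to 0
\]
in which all three groups have order $2$. This is a contradiction, so $u^2 = 1$ and $\phi \circ {}^\sigma\phi \simeq \id$.
\end{proof}

\subsection{Recognizing crossed products}

\begin{proposition}
\label{prop:unique}
Let $A$ be a $KO$-algebra such that $KU \otimes A \simeq M_2(KU)$ as $KU$-algebras and $\eta = 0$ in $\pi_1 A$. Then $A \simeq Q_\C$ as $KO$-algebras, where $\C = \Mod_A$.
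\end{proposition}

\begin{proof}
The category $\C$ is split by $KU$, and we may choose $X$ so that the free module $KU \otimes A$ is $X \oplus X$. Applying $U$ and Wood's sequence, we obtain $A \oplus \Sigma^2 A \simeq P \oplus P$ in $\C$. Hence $K_0(A)$ is a projective module over $\pi_0 Q_\C = \ZZ[C_2]$. Its underlying group is $\ZZ^2$ by \eqref{eq:K}.

An involution in $\GL_2(\ZZ)$ is conjugate either to a diagonal matrix or to the matrix exchanging the coordinates. The trivial module $\ZZ$ and the sign module $\ZZ^-$ are not projective, so $K_0(A) \cong \ZZ[C_2] = K_0(P)$. The functor $K_0$ is fully faithful on the homotopy category of retracts of finite sums of copies of $P$. Thus $A \simeq P$ in $\C$, and $A \simeq \End_\C(A) \simeq Q_\C$.
\end{proof}

\section{Calculations}
\label{sec:calc}

\subsection{The higher units of $KU$}

Let $B = \tau_{\geq 4}\gl_1(KU)$, so that $\Sigma B = \tau_{\geq 5}\pic(KU)$.

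\begin{lemma}
\label{lem:units}
We have $\pi_{-1}(B^{hC_2}) = 0$ and $\pi_{-2}(B^{hC_2}) \cong \ZZ/2$.
\end{lemma}

\begin{proof}
Subtracting $1$ identifies $\Omega^\infty B$ with $\Omega^\infty\tau_{\geq 4}KU$ as pointed spaces with $C_2$-action. By the Freudenthal suspension theorem, $\Omega^\infty$ is fully faithful on spectra with homotopy in degrees $[t,2t-2]$. For $t \geq 4$ we therefore have equivariant equivalences $\tau_{[t,t+2]}B \simeq \tau_{[t,t+2]}KU$ (compare \cite[\S5]{ms}). It follows that the homotopy fixed-point spectral sequence for $B$ agrees, up to and including $d_3$, with the part $t \geq 4$ of that for $KU$. It has generators $\eta^s\beta^{2j}$ with $s \geq 0$ and $t = 2s+4j \geq 4$, and
\[
d_3(\eta^s\beta^{2j}) = j\,\eta^{s+3}\beta^{2j-2}.
\]

Consider a generator in a negative stem, so that $s > t \geq 4$ and it has order $2$. If $j$ is odd it supports a differential. If $j$ is even it is hit by $\eta^{s-3}\beta^{2j+2}$, unless $t = 4$, when that class is absent. In negative stems the $E_4$-term thus consists of the classes $\eta^6\beta^{-4}, \eta^{10}\beta^{-8},\dots$, which lie in stems $-2,-6,\dots$. No further differential can involve them. The spectral sequence converges completely in these stems, since the homotopy groups of each $(\tau_{\leq m}B)^{hC_2}$ are finite in degrees $\leq 0$.
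\end{proof}

\subsection{The relative Brauer group}

\begin{proposition}
\label{prop:brauer}
There is an isomorphism $\Br(KU|KO) \cong \ZZ/2$.
\end{proposition}

\begin{proof}
Let $W = \tau_{\leq 3}\pic(KU)$, whose homotopy groups in degrees $0$ through $3$ are $\ZZ/2$, $\{\pm 1\}$, $0$ and $\ZZ^-$. Since $\pi_4\pic(KU) = 0$, there is a fiber sequence $\Sigma B \to \pic(KU) \to W$. By Corollary~\ref{cor:descent} and Lemma~\ref{lem:units}, it gives an exact sequence
\[
0 \to \pi_0\Pic(KO) \to \pi_0 (W^{hC_2}) \to \ZZ/2 \to \Br(KU|KO) \to \pi_{-1}(W^{hC_2}).
\]
The order of $\pi_0 (W^{hC_2})$ is at most
\[
|H^0(C_2;\ZZ/2)| \cdot |H^1(C_2;\{\pm 1\})| \cdot |H^3(C_2;\ZZ^-)| = 8.
\]
The eight invertible modules $KO, \Sigma KO, \dots, \Sigma^7 KO$ are distinguished by their homotopy groups. The injection from $\pi_0\Pic(KO)$ is therefore onto, and $\ZZ/2 \to \Br(KU|KO)$ is injective.

By Proposition~\ref{prop:crossed} and Lemma~\ref{lem:cocycle}, every element of $\Br(KU|KO)$ maps to zero in $\pi_{-1}((\tau_{\leq 1}W)^{hC_2})$. The group $\pi_{-1}(W^{hC_2})$ injects into this one, because $H^4(C_2;\ZZ^-) = 0$. Hence the last map in the exact sequence is zero, and $\ZZ/2 \to \Br(KU|KO)$ is surjective.
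\end{proof}

\subsection{The exotic quaternion algebra}

\begin{theorem}[Gepner--Lawson]
\label{thm:main}
There are exactly two Morita equivalence classes of Azumaya $KO$-algebras which become Morita trivial over $KU$. The nontrivial class contains an algebra $Q$ such that
\begin{itemize}
\item $KU \otimes Q \simeq M_2(KU)$ as $KU$-algebras, and
\item $\pi_* Q \cong KU_*\langle C_2\rangle \cong \pi_*\End_{KO}(KU)$ as $KO_*$-algebras.
\end{itemize}
Every $KO$-algebra $A$ with $KU \otimes A \simeq M_2(KU)$ and $\eta = 0$ in $\pi_1 A$ is equivalent to $\End_{KO}(KU)$ or to $Q$. In particular, $Q$ is the only Morita nontrivial algebra with the two listed properties, up to equivalence.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:brauer}. The crossed product of $\Mod_{KO}$ is $\End_{KO}(KU)$, and we let $Q$ be the crossed product of the other class. Both have the listed properties by Proposition~\ref{prop:crossed}. By Proposition~\ref{prop:unique}, any $A$ as in the statement is one of these two. The last sentence follows because $KU_*\langle C_2\rangle$ vanishes in degree $1$.
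\end{proof}

We end with two remarks comparing this statement with \cite[7.17]{gl}. Neither is needed above.

\begin{remark}
In \cite{gl} the nontriviality of $Q$ is expressed by saying that it is not an endomorphism algebra $\End_{KO}(M)$. For compact generators $M$, this is what Morita nontriviality means. It holds for arbitrary $M$ as well.

Suppose that $Q \simeq \End_{KO}(M)$, and regard $M$ as an object of the nontrivial category $\C = \Mod_{Q^\op}$. The matrix units split $KU \otimes M$ as $N \oplus N$, where $\End_{KU}(N) \simeq KU$ and $\pi_*N = K_*(M)$. Since $N$ is indecomposable, after a suspension we have $K_1(M) = 0$, and $L = K_0(M)$ satisfies $\End_\ZZ(L) = \ZZ$ and $\Ext_\ZZ(L,L) = 0$. The group $L$ is torsion-free, since otherwise it would have a finite cyclic or Pr\"ufer summand. Hence $\Hom_\ZZ(L,L/2) = \ZZ/2$, and so $L/2 = \ZZ/2$.

As $u$ acts on $L$ by a sign, an element of $L \setminus 2L$ generates a submodule of $K_*(M)$ which is $\ZZ$ in each even degree. The quotient is a module over $KU_*\langle C_2\rangle[1/2]$. This is a graded matrix ring over $\ZZ[1/2][\beta^{\pm 2}]$, so it has graded global dimension one, and its modules and their maps are all realizable. The quotient map is therefore induced by a map $M \to M[1/2] \to M'$ in $\C$, whose fiber $Y$ satisfies $KU \otimes Y \simeq X$. By Lemma~\ref{lem:generator} and \eqref{eq:basechange}, $Y$ is a compact generator with $\End(Y) \simeq KO$, contrary to the nontriviality of $\C$.
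\end{remark}

\begin{remark}
\label{rmk:second}
The uniqueness argument in \cite[7.17]{gl} concerns algebras $A$ for which $C_2$ acts on $\pi_*(KU \otimes A) = M_2(KU_*)$ as it does for $\End_{KO}(KU)$. These homotopy groups are free $\ZZ[C_2]$-modules, so $A \simeq (KU \otimes A)^{hC_2}$ has homotopy only in even degrees. Theorem~\ref{thm:main} therefore applies to all such $A$.

The equivalence $KU \otimes A \simeq M_2(KU)$ alone does not single out $Q$ in its Morita class. To see this, take $\C = \Mod_Q$ and write $\ZZ(k)$ for $\ZZ$ with $u$ acting by $(-1)^k$. On $K_{2k}(P) = \beta^k\ZZ[C_2]$, left multiplication by $1-u$ has kernel and cokernel isomorphic to $\ZZ(k)$. The cofiber $Y_1$ of $1-u\colon P \to P$ thus has
\[
K_{2k}(Y_1) \cong K_{2k+1}(Y_1) \cong \ZZ(k).
\]
A generator of $K_1(Y_1)$ gives a map $\Sigma P \to Y_1$ which is onto in odd degrees, with kernel $\ZZ(k+1)$ in degree $2k+1$. Its cofiber $Y_2$ has $K_1(Y_2) = 0$, and $K_0(Y_2)$ is an extension of $\ZZ(0)$ by $\ZZ(0)$. An involution of $\ZZ^2$ with both eigenvalues $1$ is trivial, so $K_0(Y_2) = \ZZ(0)^2$.

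It follows that $KU \otimes Y_2 \simeq X \oplus X$. Hence $Y_2$ is a compact generator by Lemma~\ref{lem:generator}, and $Q' = \End_\C(Y_2)$ is a lift of $M_2(KU)$ which is Morita equivalent to $Q$. If $\eta$ vanished in $\pi_1 Q'$, then $Y_2$ would be a retract of $P \oplus P$ and $\ZZ(0)^2$ would be projective over $\ZZ[C_2]$. Thus $Q'$ is not equivalent to $Q$.
\end{remark}

\end{document}
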